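\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\grC{{\mathfrak C}}\def\grS{{\mathfrak S}}
\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}
\def\grN{{\mathfrak N}}\def\grn{{\mathfrak n}}
\def\grI{{\mathfrak I}}
\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\newcommand{\suma}{\sum^q_{\substack{a=1\\ (a,q)=1}}}

\begin{document}
\title[Waring's problem]{Higher order expansions in Waring's problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multi-term asymptotic expansion, due to Vaughan and Wooley, for the number of ways of writing a large integer as a sum of $s$ positive $k$th powers. Even and odd $k$ are treated together, and the condition on $s$ is slightly relaxed.
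\end{abstract}
\maketitle

\section{Introduction}
Given $k\ge 2$, write $R_s(n)$ for the number of solutions of $x_1^k+\dots+x_s^k=n$ in positive integers. For large enough $s$, the formula of Hardy and Littlewood \cite{HL} reads
\begin{equation}\label{1.1}
R_s(n)\sim \frac{\Gamma(1+1/k)^s}{\Gamma(s/k)}\grS_s(n)n^{s/k-1},
\end{equation}
in which, with $e(z)=e^{2\pi iz}$, one has
\[
\grS_s(n)=\sum_{q=1}^\infty\suma\bigl(q^{-1}S(q,a)\bigr)^se(-na/q),\qquad
S(q,a)=\sum_{r=1}^qe(ar^k/q).
\]
Loh \cite{Loh} found that the error in \eqref{1.1} is not $o(n^{(s-1)/k-1})$, no matter how large $s$ may be. Vaughan and Wooley \cite{VW} accounted for this by exhibiting further terms in the formula. Our purpose is to prove their expansion by a much shorter route.

The result is stated in terms of a minor arc hypothesis. Put
\[
f(\alpha;X)=\sum_{1\le x\le X}e(\alpha x^k).
\]
Let $\grM(X)$ consist of those $\alpha\in[0,1)$ for which $|q\alpha-a|\le X^{1-k}/(2k)$ for some coprime integers $a$ and $q$ with $0\le a\le q\le X$, and let $\grm(X)$ be its complement in $[0,1)$. Following \cite{VW}, we call $t$ a \emph{$\nu$-admissible} exponent for $k$ if
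\begin{equation}\label{1.2}
\int_{\grm(X)}|f(\alpha;X)|^t\d\alpha=o(X^{t-k-\nu})
\end{equation}
as $X\to\infty$ through the $k$th roots of the natural numbers. Every $t$ that is large enough in terms of $k$ and $\nu$ has this property, and explicit ranges are listed in \cite[\S1]{VW}.

Let $J$ be a non-negative integer. The expansions in question take the form
\begin{equation}\label{1.3}
R_s(n)=\sum_{j=0}^J\grC_jn^{(s-j)/k-1}+o(n^{(s-J)/k-1})\qquad(n\to\infty).
\end{equation}
We obtain them subject to the condition
\begin{equation}\label{1.4}
s\ge (J+1)(k+1)+1+\delta_k,
\end{equation}
where $\delta_2=1$ and $\delta_k=0$ for $k\ge3$.

\begin{theorem}\label{theorem1.1}
Let $k$ be even. If $s$ satisfies \eqref{1.4} and is $J$-admissible for $k$, then \eqref{1.3} holds with
\begin{equation}\label{1.5}
\grC_j=\left(-\tfrac12\right)^j\binom sj\frac{\Gamma(1+1/k)^{s-j}}{\Gamma((s-j)/k)}\grS_{s-j}(n).
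\end{equation}
\end{theorem}

For odd $k$, the coefficients involve the sums
\[
T(q,a)=\sum_{r=1}^q\Bigl(\frac12-\frac rq\Bigr)e(ar^k/q)
\]
and the modified singular series
\[
\grS_{s,j}(n)=\sum_{q=1}^\infty\suma\bigl(q^{-1}S(q,a)\bigr)^{s-j}T(q,a)^je(-na/q).
\]
We shall see that under \eqref{1.4} these series converge absolutely for $0\le j\le J$.

\begin{theorem}\label{theorem1.2}
Let $k\ge3$ be odd, and let $J\le k$. If $s$ satisfies \eqref{1.4} and is $J$-admissible for $k$, then \eqref{1.3} holds with
\begin{equation}\label{1.6}
\grC_j=\binom sj\frac{\Gamma(1+1/k)^{s-j}}{\Gamma((s-j)/k)}\grS_{s,j}(n).
\end{equation}
\end{theorem}

The version for almost all $n$ costs only a few more lines.

\begin{theorem}\label{theorem1.3}
In Theorems \ref{theorem1.1} and \ref{theorem1.2}, replace the hypothesis that $s$ is $J$-admissible by the hypothesis that $2s$ is $2J$-admissible. Then the conclusions hold as $n\to\infty$ through a set of natural density $1$.
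\end{theorem}

These statements contain Theorems 1.1, 1.2 and 1.3 of \cite{VW}. The condition imposed there is $s\ge(J+1)(k+2)+\delta_k$, a bound that exceeds the one in \eqref{1.4} by $J$.

Two earlier arguments lead to \eqref{1.3}. Vaughan and Wooley expand a power of $f$ binomially about its standard major arc approximation, a step that we retain. They then open up the remaining Weyl sums. This produces multiple sums of fractional powers of $n-x_1^k-\dots-x_l^k$ over residue classes, which are evaluated by induction on $l$ using the formulae of Euler--Maclaurin and Fa\`a di Bruno, and are finally recombined. The two parities of $k$ are handled separately. Schindler \cite{Sch} instead applies a multidimensional Euler--Maclaurin formula directly to the exponential sum, and obtains terms attached to the faces of the box of summation. Her theorem covers general forms and every $J$, but in the present setting it requires $s>(k-1)2^k(J^2+3J+1)$. She also observes that a smooth compactly supported weight removes all of the lower order terms.

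We smooth at one end only. A weight equal to $1$ on $[0,n^{1/k}]$ may decay as we please beyond that point without affecting $R_s(n)$. The weighted Weyl sum is an average of ordinary ones, and so inherits the bound \eqref{1.2}. Near $a/q$, it equals the usual approximation \emph{plus the constant $T(q,a)$}, with a small error. The terms of \eqref{1.3} are then just the first $J+1$ terms of a binomial expansion, and no multiple sums arise. Beyond calculus and Fourier inversion, we need only the four textbook estimates \eqref{4.1}--\eqref{4.4}. The individual devices are not new. The integration by parts in \S3 is the periodic Euler--Maclaurin formula (see Berndt and Schoenfeld \cite{BS}), and the use of a smooth cut-off to isolate the constant term of such a formula is well known (see, for example, Tao \cite{Tao}).

The weight is introduced in \S2, where we also dispose of the minor arcs. In \S3 we expand the weighted sum near a rational point. This expansion is inserted into the major arc integral in \S4, and the evaluation of the result in \S5 yields Theorems \ref{theorem1.1} and \ref{theorem1.2}. Theorem \ref{theorem1.3} is deduced in \S6.

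From now on we assume that \eqref{1.4} holds, and that either $k$ is even or $J\le k$. The parameter $P$ is large, and $P^k$ is an integer. Implicit constants may depend on $s$, $k$, $J$, the function $\rho$ chosen below, and the arbitrary positive number $\eps$.

\section{Preliminary smoothing}
Fix a smooth function $\rho\ge0$, compactly supported in $(1,2)$, whose integral is $1$. Put $w(t)=\int_t^\infty\rho(y)\d y$, so that $w(t)=1$ for $t\le1$ and $w(t)=0$ for $t\ge2$. We work with
\[
g(\alpha)=\sum_{x\ge1}w(x/P)e(\alpha x^k)\quad\text{and}\quad
v(\beta)=\int_0^\infty w(t/P)e(\beta t^k)\d t.
\]
Writing $I(\beta;X)=\int_0^Xe(\beta t^k)\d t$, we have
\begin{equation}\label{2.1}
g(\alpha)=\int_1^2\rho(y)f(\alpha;yP)\d y\quad\text{and}\quad
v(\beta)=\int_1^2\rho(y)I(\beta;yP)\d y.
\end{equation}
When $1\le n\le P^k$, each variable in a representation of $n$ is at most $P$, and so carries weight $1$. Hence
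\begin{equation}\label{2.2}
R_s(n)=\int_0^1g(\alpha)^se(-n\alpha)\d\alpha\qquad(1\le n\le P^k).
\end{equation}

Our major arcs $\grN$ consist of the points of $[0,1)$ congruent modulo $1$ to $a/q+\beta$, where $1\le a\le q$, $(a,q)=1$ and
\begin{equation}\label{2.3}
q<2P,\qquad |q\beta|\le P^{1-k}/(2k).
\end{equation}
The arcs about distinct fractions $a/q$ and $a'/q'$ are disjoint, since a common point would give
\[
1\le qq'|\beta-\beta'|\le(q+q')P^{1-k}/(2k)<1.
\]
The measure of $\grN$ is $O(P^{2-k})$. Put $\grn=[0,1)\setminus\grN$, and note that $\grn\subseteq\grm(X)$ whenever $P\le X<2P$.

\begin{lemma}\label{lemma2.1}
If $t\ge1$ is $\nu$-admissible for $k$, then $\int_\grn|g(\alpha)|^t\d\alpha=o(P^{t-k-\nu})$.
\end{lemma}

\begin{proof}
For $1\le y<2$, put $X_y=\lfloor (yP)^k\rfloor^{1/k}$. Then $P\le X_y<2P$ and $f(\alpha;yP)=f(\alpha;X_y)$. By \eqref{2.1} and H\"older's inequality,
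\[
\int_\grn|g(\alpha)|^t\d\alpha\le\sup_{1\le y<2}\int_{\grm(X_y)}|f(\alpha;X_y)|^t\d\alpha,
\]
and \eqref{1.2} applies.
\end{proof}

\section{An auxiliary expansion}
Given coprime integers $a$ and $q$ with $1\le a\le q$, and a real number $\beta$, we abbreviate $S(q,a)$ to $S$ and $T(q,a)$ to $T$, and put
\[
V=q^{-1}Sv(\beta),\qquad D=g(a/q+\beta)-V,\qquad H=q(1+P^k|\beta|).
\]
Trivially, $V\ll P$ and $|T|\le q\le H$.

\begin{lemma}\label{lemma3.1}
One has $D=T+O\bigl(H(H/P)^J\bigr)$. Moreover, if $k$ is even, then $T=-\frac12$.
\end{lemma}

\begin{proof}
The function
\[
A(t)=\sum_{1\le x\le t}e(ax^k/q)-tS/q\qquad(t\ge0)
\]
has period $q$, and we extend it periodically to the real line. It is $O(q)$, and its mean value is
\[
\frac1q\int_0^qA(t)\d t=\sum_{r=1}^q\Bigl(1-\frac rq\Bigr)e(ar^k/q)-\frac S2=T.
\]
Put $B_0=A-T$, and for $j\ge1$ let $B_j$ be the primitive of $B_{j-1}$ that has mean value zero. By induction, each $B_j$ has period $q$ and is $O(q^{j+1})$.

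Let $\phi(t)=w(t/P)e(\beta t^k)$. This function vanishes for $t\ge2P$, and for $t\ge0$ it satisfies $\phi^{(j)}(t)\ll(H/(qP))^j$. Since $\phi(0)=1$, partial summation gives
\[
g(a/q+\beta)=-\int_0^\infty\bigl(tS/q+T+B_0(t)\bigr)\phi'(t)\d t
=V+T-\int_0^\infty B_0(t)\phi'(t)\d t.
\]
Integrating by parts $J$ times, we arrive at
\begin{equation}\label{3.1}
D-T=\sum_{j=1}^J(-1)^{j-1}B_j(0)\phi^{(j)}(0)+(-1)^{J-1}\int_0^\infty B_J(t)\phi^{(J+1)}(t)\d t.
\end{equation}
Both the integral and the term with $j=J$ are $O(H(H/P)^J)$. We claim that the terms with $1\le j<J$ vanish. Near the origin $\phi(t)=e(\beta t^k)$, so $\phi^{(j)}(0)=0$ unless $k\mid j$. This proves the claim when $J\le k$.

Now let $k$ be even. The substitution $x\mapsto q-x$ shows that, for non-integral $t\in(0,q)$, one has
\[
A(t)+A(q-t)=\sum_{x=1}^{q-1}e(ax^k/q)-S=-1.
\]
On taking mean values we find that $T=-\frac12$, and hence that $B_0$ is odd away from the integers. Passing to the primitive of mean value zero reverses parity. Thus, for even $j\ge2$, the continuous function $B_j$ is odd, and $B_j(0)=0$. Every multiple of $k$ is even, and so the claim holds in this case too.
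\end{proof}

\section{The major arc contribution completed}
We recall four classical estimates, valid for $(a,q)=1$, $\beta\in\mathbb R$ and $X\ge1$:
\begin{gather}
f(a/q+\beta;X)-q^{-1}S(q,a)I(\beta;X)\ll q^{1/2+\eps}(1+X^k|\beta|)^{1/2},\label{4.1}\\
I(\beta;X)\ll X(1+X^k|\beta|)^{-1/k},\label{4.2}\\
q^{-1}S(q,a)\ll q^{-1/k},\label{4.3}\\
\sum_{q\le X}\suma|q^{-1}S(q,a)|^{k+1+\delta_k}\ll X^\eps.\label{4.4}
\end{gather}
These are supplied, respectively, by Theorems 4.1, 7.3 and 4.2 and Lemma 4.9 of \cite{Vau}. Averaging the first two by means of \eqref{2.1}, we obtain
\begin{equation}\label{4.5}
D\ll H^{1/2+\eps}\quad\text{and}\quad v(\beta)\ll P(1+P^k|\beta|)^{-1/k}.
\end{equation}

Our aim is to replace $g(a/q+\beta)^s$ by the truncated binomial expansion
\[
M=\sum_{j=0}^J\binom sjV^{s-j}T^j,
\]
and at the same time to drop the restrictions \eqref{2.3}. The errors in both steps are measured against the single quantity
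\[
W=|V|^{s-J}H^{J+\eta},\qquad\text{where}\quad\eta=1/(5s).
\]

\begin{lemma}\label{lemma4.1}
One has
\[
\sum_{q=1}^\infty\suma\int_{-\infty}^\infty W\d\beta\ll P^{s-k-J}.
\]
\end{lemma}

\begin{proof}
The left hand side is the product of
\begin{equation}\label{4.6}
\int_{-\infty}^\infty|v(\beta)|^{s-J}(1+P^k|\beta|)^{J+\eta}\d\beta
\quad\text{and}\quad
\sum_{q=1}^\infty\suma q^{J+\eta}|S/q|^{s-J}.
\end{equation}
Condition \eqref{1.4} says that $s-J\ge(Jk+1)+(k+1+\delta_k)$, and we have $\eta<1/k$. In particular $(s-J)/k>J+\eta+1$, so the integral is $O(P^{s-J-k})$ by \eqref{4.5}. By \eqref{4.3}, the general term of the series is $O(q^{\eta-1/k}|S/q|^{k+1+\delta_k})$. The series therefore converges, by \eqref{4.4} applied on dyadic intervals.
\end{proof}

\begin{lemma}\label{lemma4.2}
If \eqref{2.3} holds, then
\[
g(a/q+\beta)^s-M\ll P^{-\eta}W+P^{s/2+2/5}.
\]
If \eqref{2.3} fails, then $M\ll P^{-\eta}W$.
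\end{lemma}

\begin{proof}
If \eqref{2.3} fails, then $H\ge P/(2k)$. Both $V$ and $T$ are then $O(H)$, whence $M\ll|V|^{s-J}H^J\ll P^{-\eta}W$.

Suppose that \eqref{2.3} holds. Then $H\le3P$, and \eqref{4.5} shows that $D\ll H$ and $D\ll P^{1/2+\eta}$. By the binomial theorem,
\[
g(a/q+\beta)^s-M=\sum_{j=1}^J\binom sjV^{s-j}(D^j-T^j)+\sum_{j=J+1}^s\binom sjV^{s-j}D^j.
\]
For $1\le j\le J$, Lemma \ref{lemma3.1} gives $D^j-T^j\ll H^j(H/P)^J$. Since $V\ll P$, it follows that
\[
V^{s-j}(D^j-T^j)\ll|V|^{s-J}P^{J-j}H^j(H/P)^J=|V|^{s-J}H^J(H/P)^j\ll P^{-\eta}W.
\]
Now let $j>J$. If $|D|\le P^{-\eta}|V|$, then
\[
V^{s-j}D^j\ll P^{-\eta}|V|^{s-J}|D|^J\ll P^{-\eta}W.
\]
Otherwise $|V|<P^\eta|D|$, and so
\[
V^{s-j}D^j\ll(P^\eta|D|)^s\ll P^{s(1/2+2\eta)}=P^{s/2+2/5}.\qedhere
\]
\end{proof}

It follows from \eqref{1.4} that $s\ge2J+5$. The integral of $P^{s/2+2/5}$ over $\grN$ is therefore $O(P^{s-k-J-1/10})$. Since $\eta<1/10$, Lemmata \ref{lemma4.1} and \ref{lemma4.2} now show that, uniformly in the integer $n$, one has
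\begin{equation}\label{4.7}
\begin{split}
\int_\grN g(\alpha)^se(-n\alpha)\d\alpha
=\sum_{q=1}^\infty\suma e(-na/q)&\int_{-\infty}^\infty Me(-n\beta)\d\beta\\
&+O(P^{s-k-J-\eta}).
\end{split}
\end{equation}

\section{The major arc contribution evaluated}
In each term of $M$, the variable $\beta$ separates from $a$ and $q$. It remains only to recognise the two factors.

\begin{lemma}\label{lemma5.1}
Define $\grC_j$ by \eqref{1.6}. Then, uniformly for $1\le n\le P^k$, one has
\[
\int_\grN g(\alpha)^se(-n\alpha)\d\alpha=\sum_{j=0}^J\grC_jn^{(s-j)/k-1}+O(P^{s-k-J-\eta}).
\]
\end{lemma}

\begin{proof}
The main term in \eqref{4.7} is
\[
\sum_{j=0}^J\binom sj\grS_{s,j}(n)\grI_{s-j}(n),\qquad\text{where}\quad
\grI_u(z)=\int_{-\infty}^\infty v(\beta)^ue(-z\beta)\d\beta.
\]
Each $\grS_{s,j}(n)$ converges absolutely by comparison with the series in \eqref{4.6}, since $|S/q|^{s-j}|T|^j\le q^J|S/q|^{s-J}$. Also, for $u=s-j$ we have $u>k$, so that $v^u$ is integrable by \eqref{4.5}, and $\grI_u$ is continuous.

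Put $\psi(z)=k^{-1}z^{1/k-1}w(z^{1/k}/P)$ for $z>0$, and $\psi(z)=0$ for $z\le0$. A change of variable gives $v(\beta)=\int\psi(z)e(\beta z)\d z$. By Fourier inversion, $\grI_u$ agrees almost everywhere with the $u$-fold convolution $\psi^{*u}$. When $0<z\le P^k$, the weight is $1$ throughout the integral defining $\psi^{*u}(z)$, and repeated use of Euler's beta integral gives
\[
\psi^{*u}(z)=\frac{\Gamma(1+1/k)^u}{\Gamma(u/k)}z^{u/k-1}.
\]
By continuity, this is the value of $\grI_u(z)$ at every point of $(0,P^k]$. We finish by taking $z=n$.
\end{proof}

To prove Theorems \ref{theorem1.1} and \ref{theorem1.2}, take $P=n^{1/k}$ in \eqref{2.2}. Since $s$ is $J$-admissible, Lemma \ref{lemma2.1} shows that $\grn$ contributes $o(P^{s-k-J})$. Lemma \ref{lemma5.1} then delivers \eqref{1.3} with the coefficients \eqref{1.6}, and this establishes Theorem \ref{theorem1.2}. When $k$ is even, Lemma \ref{lemma3.1} gives $T(q,a)=-\frac12$. Hence $\grS_{s,j}(n)=(-\frac12)^j\grS_{s-j}(n)$, so that \eqref{1.6} reduces to \eqref{1.5}, and Theorem \ref{theorem1.1} follows as well.

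\section{Almost all integers}
We deduce Theorem \ref{theorem1.3} from Bessel's inequality, as in \cite[\S12]{VW}. Let $N$ be a large integer, put $P=N^{1/k}$, and write
\[
E(n)=R_s(n)-\sum_{j=0}^J\grC_jn^{(s-j)/k-1}.
\]
By \eqref{2.2} and Lemma \ref{lemma5.1}, when $1\le n\le N$ one has
\[
E(n)=\int_\grn g(\alpha)^se(-n\alpha)\d\alpha+O(P^{s-k-J-\eta}).
\]
Since $2s$ is $2J$-admissible, Bessel's inequality and Lemma \ref{lemma2.1} give
\[
\sum_{n\le N}|E(n)|^2\ll\int_\grn|g(\alpha)|^{2s}\d\alpha+NP^{2(s-k-J-\eta)}=o(NP^{2(s-k-J)}).
\]
The mean square of $E(n)n^{1-(s-J)/k}$ over $(N/2,N]$ therefore tends to zero, and by dyadic summation so does its mean square over $[1,N]$. A sequence with this property tends to zero along a set of density $1$, and this is the assertion of Theorem \ref{theorem1.3}.

\end{document}
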